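\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}

\newcommand\E{\mathbb{E}}
\newcommand\Prb{\mathbb{P}}

\title{A short proof of the asymptotic count\\ of prefix normal words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Balister and Gerke that there are
$2^{n-\Theta((\log n)^2)}$ prefix normal binary words of length~$n$.
The lower bound comes from an elementary halving argument, which shows more generally that a
random ordering of any $n$ real numbers is prefix normal with probability at least $n^{-1-\log_2 n}$.
\end{abstract}

\section{Introduction}

Call a sequence $x=(x_1,\dots,x_n)$ of real numbers \emph{prefix normal\/} if no block of
consecutive entries has a larger sum than the prefix of the same length, that is, if
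\begin{equation}\label{e:pn}
 x_{j+1}+\dots+x_{j+k}\le x_1+\dots+x_k\qquad\text{for all }j,k\ge1\text{ with }j+k\le n.
\end{equation}
The prefix normal sequences in $\{0,1\}^n$ are the \emph{prefix normal words\/} of length~$n$.
Throughout, $\log$ denotes the logarithm to base~2.

Fici and Lipt\'ak~\cite{FL} defined these words in their study of binary jumbled pattern matching,
and a version for weighted letters was considered by Eikmeier, Fleischmann, Kulczynski and
Nowotka~\cite{EFKN}. Burcsi, Fici, Lipt\'ak, Ruskey and Sawada~\cite{BFLRS1,BFLRS2} showed that the
number of prefix normal words lies between $2^{n-O(\sqrt{n\log n})}$ and $O(2^n(\log n)^2/n)$.
They conjectured the following result, which was proved by Balister and Gerke~\cite[Theorem~1]{BG}.

\begin{theorem}\label{t:1}
 There are $2^{n-\Theta((\log n)^2)}$ prefix normal words of length~$n$.
\end{theorem}

Our purpose is to give a simpler proof of both bounds. (The paper~\cite{BG} also has a second,
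independent theorem, on words sharing a prefix normal form, which we do not revisit.)

The lower bound in~\cite{BG} is obtained by sampling letters with a position-dependent bias,
estimating the resulting drift, applying concentration to every block, and converting probability
into a count by means of entropy. We need none of these steps. Instead we allow real entries, which
makes it possible to induct on the length.

\begin{theorem}\label{t:2}
 Let $a_1,\dots,a_n$ be real numbers, where $n\ge1$, and let $\pi$ be a uniformly random permutation
 of $\{1,\dots,n\}$. Then $(a_{\pi(1)},\dots,a_{\pi(n)})$ is prefix normal with probability at least
 $n^{-1-\log n}$.
\end{theorem}

The induction puts the two largest entries first and adds up the others in pairs. Each such halving
costs a factor of at most $n^2$, and there are about $\log n$ halvings, which accounts for the
$(\log n)^2$. The idea of letting large initial entries pay for the two ends of a block appears,
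at a single scale, in the construction of~\cite{BFLRS1}. We have not found the recursion, or
Theorem~\ref{t:2}, in the literature.

For the upper bound we keep the starting point of~\cite{BG}: a prefix has to match the best of many
disjoint blocks, and this can be used at a sequence of lengths growing by factors of~4. In~\cite{BG}
the lengths are then handled one at a time, by an induction that tracks the surplus of 1s. We add the
constraints together and estimate a single sum. The only outside result used in this note is the
central limit theorem for fair coin tosses.

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{t:2}.]
For a real sequence $x$ of length $n\ge4$, let $m=\lfloor n/2\rfloor-1$ and define
\[
 y=(x_3+x_4,\ x_5+x_6,\ \dots,\ x_{2m+1}+x_{2m+2}).
\]
Thus the entries after the first two are grouped into $m$ pairs, with $x_n$ left over if $n$ is odd.

\medskip
{\bf Claim:} If $x_1\ge x_2\ge x_i$ for all $i\ge3$, and $y$ is prefix normal, then $x$ is prefix normal.
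\medskip

If $j=1$ or $k=1$, then \eqref{e:pn} just compares $x_1$ with another entry, so suppose $j,k\ge2$.
The block $x_{j+1},\dots,x_{j+k}$ consists of $q\ge0$ consecutive complete pairs and $s\le2$ further
entries at its ends, where $2q+s=k$. As $y$ is prefix normal, these pairs have total at most that of
the first $q$ pairs, and each of the $s$ further entries is at most~$x_2$. Hence
\begin{align*}
 x_{j+1}+\dots+x_{j+k}&\le (x_3+\dots+x_{2q+2})+sx_2\\
 &\le (x_3+\dots+x_k)+2x_2\ \le\ x_1+\dots+x_k,
\end{align*}
where in the second step we bounded each of the $2-s$ entries $x_i$ with $k<i\le 2q+2$ by~$x_2$.
This proves the claim.

We now use induction on~$n$. We may assume $a_1\ge\dots\ge a_n$, and we write $x_i=a_{\pi(i)}$.
For $n\le3$ it is enough that the identity permutation gives a prefix normal sequence, since
$n!\le n^{1+\log n}$. So let $n\ge4$.

With probability $1/(n(n-1))\ge n^{-2}$ we have $\pi(1)=1$ and $\pi(2)=2$. Condition on this event,
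and also on the set of $m$ ordered pairs $(\pi(2i+1),\pi(2i+2))$, $1\le i\le m$, but not on the order
in which these pairs occur. All $m!$ orders are equally likely, so $y$ is a uniformly random ordering
of $m$ fixed real numbers. Since $1\le m\le n/2$, by induction $y$ is prefix normal with conditional
probability at least
\[
 m^{-1-\log m}\ge(n/2)^{-\log n}=n^{1-\log n}.
\]
By the claim, $x$ is prefix normal with probability at least $n^{-2}\cdot n^{1-\log n}=n^{-1-\log n}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:1}.]
A uniformly random ordering of $d$ ones and $n-d$ zeros is uniformly distributed over the
$\binom nd$ words with $d$ ones. By Theorem~\ref{t:2}, at least $\binom nd n^{-1-\log n}$ of these
words are prefix normal. Summing over $d$ gives at least $2^{n-(\log n)^2-\log n}$ prefix normal words.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:1}.]
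Replacing each letter $0$ by $-1$ does not affect~\eqref{e:pn}. So let $x_1,x_2,\dots$ be independent
and uniform on $\{-1,1\}$, and put $S_k=x_1+\dots+x_k$. We must show that $x=(x_1,\dots,x_n)$ is
prefix normal with probability at most $2^{-\Omega((\log n)^2)}$.

The probability $\Prb(S_{4^t}\ge2^t)$ is positive for each $t\ge1$, and by the central limit theorem it
tends to $\Prb(N(0,1)\ge1)>0$ as $t\to\infty$. It is therefore at least $1/K$ for all $t\ge1$, where $K$
is a fixed positive integer. For large $n$, let $r$ be the largest integer with $r^3(4K)^r\le n$.
Then $r=\Theta(\log n)$.

Fix $t$ with $1\le t\le r$. By the choice of $r$, there is room in $x$ for $r^2K^r$ disjoint blocks of
length~$r4^t$. Cutting such a block into $r$ pieces of length $4^t$ shows that its sum is at least
$r2^t$ with probability at least~$K^{-r}$. The blocks are independent, so the probability that none
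of them has sum at least $r2^t$ is at most
\[
 (1-K^{-r})^{r^2K^r}\le e^{-r^2}.
\]
If one of them does, and $x$ is prefix normal, then $S_{r4^t}\ge r2^t$. Taking a union bound over $t$,
we obtain
\begin{equation}\label{e:Z}
 \Prb(x\text{ is prefix normal})\le re^{-r^2}+\Prb(Z\ge r^2),
 \qquad\text{where }Z=\sum_{t=1}^r2^{-t}S_{r4^t}.
\end{equation}

Write $Z=\sum_{i=1}^{r4^r}c_ix_i$. If $t\ge1$ is minimal with $i\le r4^t$, then
$c_i=2^{-t}+\dots+2^{-r}<2^{1-t}$. Each $t$ arises in this way from at most $r4^t$ indices~$i$, so
\[
 \sum_i c_i^2\le\sum_{t=1}^r r4^t\cdot4^{1-t}=4r^2.
\]
We finish with the standard exponential moment estimate, as in~\cite{H}. By Markov's inequality and
the bound $\cosh u\le e^{u^2/2}$,
\[
 \Prb(Z\ge r^2)\le e^{-r^2/4}\,\E\, e^{Z/4}=e^{-r^2/4}\prod_i\cosh(c_i/4)
 \le e^{-r^2/4+4r^2/32}=e^{-r^2/8}.
\]
Thus the probability in \eqref{e:Z} is at most $(r+1)e^{-r^2/8}=2^{-\Omega((\log n)^2)}$.
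\end{proof}

\end{document}
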